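\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Dispatching Prophets:\\ The Optimal Cost of Fully Dynamic Matching on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fully dynamic spatial matching. A dispatcher holds $m$ idle units of supply. In every period a demand appears at a random location and has to be served at once by an idle unit, at a cost equal to their distance. Then a new unit appears at a random location. For uniform locations, Kanoria determined the optimal long-run cost up to constants in every dimension except one. On the line he left a gap, with an upper bound of order $(\log m)^2/m$.

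We show that the optimal cost on the line is $\Theta((\log m)/m)$. Our online policy is within a constant factor of a prophet who knows all future locations. Our use of medians resembles the median-threshold analysis of trading prophets by Correa et al. We run one biased median rule at each of logarithmically many scales, and use the symmetry of medians to show that the displacements caused by different scales are uncorrelated.

The guarantee holds separately for every threshold on the line, and this lets us handle more general settings. For arbitrary supply and demand distributions on $[0,1]$, the long-run cost exceeds their Wasserstein distance by $O((\log m)/m)$. This remains true if the distributions are unknown, and if each new unit is correlated with the preceding demand, as in the stochastic $k$-taxi problem.
\end{abstract}

\section{Introduction}

Carla runs a fleet of cars along a coastal road. When a customer calls, she sends an idle car and pays for the empty miles. Meanwhile, other cars finish their trips and become idle wherever their passengers got off. Sending the nearest car is cheapest now, but it may leave a long stretch of road without cars. How much should she pay today to protect herself against tomorrow?

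Dmitri rents out skis. Customers ask for a length, pairs of all lengths are returned during the day, and he gives a discount proportional to the mismatch. His stock also forms a set of points on a line that is drained and refilled at random. How well can he do with $m$ pairs on the shelf, and how much would it help to know the future?

Both are instances of the \emph{fully dynamic} model of spatial matching of \citet{Kanoria}. He showed that for uniform locations in $[0,1]^d$ with $d\ge2$, the optimal cost per match is $\Theta(m^{-1/d})$, the order of the distance to a nearest neighbor. For $d=1$ he placed it between orders $(\log m)/m$ and $(\log m)^2/m$. To our knowledge these bounds have not been improved. In this work we close the gap, with an argument that in places resembles the way \citet{Trading} analyze a trader who repeatedly buys and sells at random prices.

\subsection{The Basic Dispatching Problem}

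There are $m$ idle units in $[0,1]$. In each period a demand arrives at a uniformly random point. It must be matched to an idle unit, which then leaves, and we pay the distance between the two. A new unit then arrives at an independent uniformly random point.

An \emph{online policy} knows only the past. The \emph{prophet} knows all locations in advance, but must also serve each demand with a unit that is idle at that time. We are interested in the long-run expected cost per period of both, as a function of $m$.

\subsection{Results for the Basic Dispatching Problem}

Table~\ref{tab:results} summarizes our bounds, including those for the extensions in Section~\ref{sec:overview}.

\begin{table}[t]
\centering
\begin{tabular}{rccc}
\toprule
 & \multicolumn{2}{c}{uniform locations} & arbitrary distributions\\
\cmidrule{2-3}
 & \citet{Kanoria} & this work & this work\\
\midrule
upper bound & $O\big(\frac{\log^2 m}{m}\big)$ & $O\big(\frac{\log m}{m}\big)$ & $W+O\big(\frac{\log m}{m}\big)$\\
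 & & {\scriptsize(Theorem~\ref{thm:main})} & {\scriptsize(Theorems~\ref{thm:general}--\ref{thm:taxi})}\\[4pt]
lower bound & $\Omega\big(\frac{\log m}{m}\big)$ & $\Omega\big(\frac{\log m}{m}\big)$ & $W$\\
 & & {\scriptsize(Proposition~\ref{prop:lb})} & {\scriptsize(Theorem~\ref{thm:general})}\\
\bottomrule
\end{tabular}
\caption{Long-run cost per period with $m$ idle units on the line. Here $W$ is the Wasserstein distance between the supply and demand distributions. Our lower bounds hold for the prophet.}
\label{tab:results}
\end{table}

\paragraph{Results for Online Policies.} A match \emph{straddles} a threshold $u$ if the demand and the unit lie on different sides of $u$. The cost of a match is the measure of the set of thresholds that it straddles.

\medskip
\noindent{\bf Main Result 1.} There is an online policy under which every threshold is straddled by an $O((\log m)/m)$ fraction of the matches in the long run. In particular, its cost per period is $O((\log m)/m)$.
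\medskip

The proof is in Section~\ref{sec:uniform}. Here is an outline. Split the line at its median, split each half at its median, and continue for about $L=\log m$ levels. For each interval $I$, the difference between the stocks of its two halves behaves like a random walk. Keeping this difference below an $\eta$ fraction of the stock of $I$ costs about $1/(\eta m)$ per period and level. If imbalances add up over the levels, then $\eta$ has to be about $1/L$ to prevent stock-outs. If costs also add up, the total is $L^2/m$.

We save a factor $\sqrt L$ in each of the two sums. First, we tolerate an imbalance of $\eta=1/\sqrt L$ times the \emph{current} surplus of $I$. The stock of a small interval is then a product of factors $(1\pm\delta)/2$ with $|\delta|\le\eta$. Since the two halves receive opposite signs, the average inverse square of the stock loses only a factor $e^{O(\eta^2L)}=O(1)$. Second, we almost never fight an imbalance by sending a few demands far away. Instead we shift \emph{every} demand in $I$ slightly, so that the fuller half is used more. Exchanging the two sides of a median does not change the law of the process, so the shifts requested by different levels are uncorrelated. Their sum has size $\sqrt L/(\eta m)=L/m$.

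\paragraph{Results for the Prophet.} The upper bound cannot be improved, even with foresight.

\medskip
\noindent{\bf Main Result 2.} The optimal online policy and the prophet both have long-run cost $\Theta((\log m)/m)$ per period. Hence an online policy is within an absolute constant factor of the prophet.
\medskip

The new part of this statement is the upper bound. To keep the paper self-contained, we derive the lower bound for the prophet from the theorem of \citet{AKT}, by treating time as a second coordinate. We have not tried to optimize constants, and ours are large.

\paragraph{Connection to Trading Prophets.} \citet{Trading} express the profit of a threshold trader through the pairs of consecutive prices that straddle the threshold. At the median, every price falls on each side with probability $1/2$ whatever the history. This makes the trader's state symmetric, and a horizon of any length reduces to a computation with two draws.

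A similar structure appears in our minimization problem, at all scales at once. Every median has its own inventory, which an arriving unit refills and a demand drains. The horizon reduces to the effect of one such pair of arrivals (Lemma~\ref{lem:two}), and the symmetry of the state gives the cancellation between scales (Lemma~\ref{lem:sym}). Their paper does not consider matching. The additional difficulty here is that all the inventories share the same $m$ units.

\subsection{Extensions and Applications}\label{sec:overview}

Because Main Result~1 is a statement about thresholds, it is preserved by monotone changes of coordinates. Section~\ref{sec:general} draws the following consequences.

\paragraph{Arbitrary Distributions.} For any supply and demand distributions on $[0,1]$ at Wasserstein distance $W$, we obtain cost $W+O((\log m)/m)$, while the prophet pays at least $W$. If the supply distribution has density at most $\Lambda$, this is within a factor $O(\Lambda)$ of the prophet. We do not prove a constant factor for every distribution.

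\paragraph{Unknown Distributions.} The same long-run cost is achievable with no knowledge of the distributions. As in \citet{Trading}, earlier observations take the place of the medians.

\paragraph{Correlated Pick-ups and Drop-offs.} The bound survives arbitrary dependence between a demand and the unit that arrives after it. This is the $k$-taxi problem on the line with i.i.d.\ rides and $k=m$. We restore independence by splitting into two halves, a device that \citet{Trading} use for prices in random order.

\paragraph{Choosing the Fleet Size.} If an idle unit costs $\rho$ per period, the best total cost for uniform locations is $\Theta(\sqrt{\rho\log(1/\rho)})$, with or without foresight.

\subsection{Further Related Work}

The closest work is \citet{Kanoria}, whose Hierarchical Greedy policy also uses dyadic intervals and protects a minimum stock at each level. Several other ingredients of our proof have precedents. Displacing points by a sum of contributions from dyadic scales, which add in quadrature, is the transportation method of \citet{AKT} for offline matching in the plane. \citet{Shor86,Shor91} connected planar matching to online bin packing, with time as one coordinate. \citet{Thinning} bias a sampling density by Haar functions in order to reduce discrepancy online. Serving a demand through an optimal coupling with a state-dependent target distribution is the principle of the Fair-Bias algorithm of \citet{GGPW}. What we add is a control whose tolerances follow the local stock, together with a potential function that bounds its second moment.

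In stochastic online metric matching, all supply is present at the start and is never replenished. Constant competitive ratios in every metric space were recently obtained by \citet{FanKang} and \citet{FMV}. The greedy policy is analyzed by \citet{BFP} and \citet{YangYu}. There the main difficulty is that supply runs out, whereas here it is to keep a fixed stock well spread forever.

For the adversarial $k$-taxi problem see \citet{CK}. \citet{Uber} study stochastic versions of $k$-server and $k$-taxi against the best online policy. Buy-and-sell prophet inequalities have been developed further by \citet{ABLV} and \citet{AGWZ}.

\section{Model}\label{sec:model}

Fix $m\ge2$. Initially there are $m$ idle units at arbitrary positions in $[0,1]$. In period $t=1,\dots,T$ a demand arrives at $D_t$ and is matched irrevocably to an idle unit, at a cost equal to their distance. That unit is removed, and a new idle unit arrives at $S_t$. In the basic model all $D_t$ and $S_t$ are independent and uniform on $[0,1)$.

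Online policies may be randomized. We write $\ALG_T$ for the total cost of a policy, and $\OPT_T$ for the least total cost of a feasible assignment in hindsight. Logarithms are to base $2$.

Let $\chi_u(x,x')=1$ if exactly one of $x,x'$ is at most $u$, and let $\chi_u(x,x')=0$ otherwise. We will repeatedly use the following facts.

\begin{observation}\label{obs:chi}
For $x,x'\in[0,1]$ we have $|x-x'|=\int_0^1\chi_u(x,x')\,du$. Each $\chi_u$ satisfies the triangle inequality. If $x,x'\in[a,b)$ and $\chi_u(x,x')=1$, then $u\in[a,b)$.
\end{observation}

\section{Uniform Locations}\label{sec:uniform}

In this section we determine the optimal cost in the basic model. We call a match \emph{regular} if it does not use one of the $m$ initial units.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $m\ge2$ some online policy has the following property. For all $T$ and all $u\in[0,1]$, the expected number of regular matches in the first $T$ periods that straddle $u$ is at most $CT(\log m)/m$. Consequently,
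\[
\E(\ALG_T)\le m+C\cdot T\cdot\frac{\log m}{m}.
\]
The policy does not use $T$ or the positions of the initial units.
\end{theorem}

\begin{proposition}\label{prop:lb}
There is an absolute constant $c>0$ such that for all $m\ge2$ and all initial positions,
\[
\liminf_{T\to\infty}\frac{\E(\OPT_T)}{T}\ge c\cdot\frac{\log m}{m}.
\]
\end{proposition}

Together these give Main Results~1 and~2. We prove Proposition~\ref{prop:lb} in Appendix~\ref{app:lb}. For Theorem~\ref{thm:main}, we define the policy in Section~\ref{sec:policy}, analyze one period in Section~\ref{sec:two}, and sum over periods in Section~\ref{sec:proof}.

\subsection{The Policy}\label{sec:policy}

Set
\[
L=\max\{36,\log m\},\qquad \eta=L^{-1/2}\le\tfrac16,\qquad A=120,\qquad B=2400L .
\]
If $m<4B$, then $(\log m)/m$ is bounded below by an absolute constant, and every policy satisfies Theorem~\ref{thm:main}. So assume $m\ge4B$, and let $J$ be the integer with $2B\le m2^{-J}<4B$. Then $1\le J\le L$.

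We use the half-open dyadic subintervals $I$ of $[0,1)$ of length $|I|=2^{-j}$, for $0\le j\le J$. The \emph{height} of $I$ is $k(I)=J-j$. Intervals of height $0$ are \emph{cells}, and the others are \emph{internal}. An internal interval $I$ has a left half $I^-$ and a right half $I^+$, and we put $h_I=\one_{I^-}-\one_{I^+}$.

\paragraph{States.} Every idle unit is \emph{booked} in some cell, which need not contain its true position. Bookings are only an accounting device, and no unit is moved physically. The \emph{state} is the vector of the numbers of units booked in the cells. Let $n_I$ be the number of units booked inside $I$, and define the \emph{surplus}
\[
y_I=n_I-\frac{m|I|}{2}+B\Big(\frac32\Big)^{k(I)} .
\]
For internal $I$ with $y_I>0$, define the imbalance, the inverse tolerance, and the scaled imbalance by
\[
\Delta_I=n_{I^-}-n_{I^+},\qquad
\kappa_I=\frac1\eta\Big(\frac1{y_I}+\frac1{m|I|}\Big),\qquad
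z_I=\kappa_I\Delta_I .
\]
Substituting $n_{I^\mp}=(n_I\pm\Delta_I)/2$ gives
\begin{equation}\label{eq:child}
y_{I^\mp}=\frac{y_I\pm\Delta_I}{2}+\frac B4\Big(\frac32\Big)^{k(I)-1}.
\end{equation}
A state is \emph{balanced} if $y_I>0$ and $|z_I|\le1$ for all internal $I$. It is \emph{nearly balanced} if this holds with $|z_I|\le1+\eta/2$ instead.

\paragraph{The Bias.} Let $g$ be the odd function on $(-1-\eta,1+\eta)$ given by
\[
g(z)=\max\Big\{0,\ \frac1{1+\eta-z}-\frac1{1/2+\eta}\Big\}\qquad\text{for }z\ge0 .
\]
It vanishes on $[-\frac12,\frac12]$ and is nondecreasing. For $|z|\le1$ it satisfies
\begin{equation}\label{eq:g}
|g(z)|\le\frac1\eta\qquad\text{and}\qquad\frac1{1+\eta-|z|}\le|g(z)|+2 .
\end{equation}
In a balanced state, put
\[
\gamma_I=\kappa_I\,g(z_I),\qquad
q(x)=1+A\sum_{I\text{ internal}}\gamma_Ih_I(x),\qquad
Q(x)=\int_0^xq .
\]
We will see that $q$ is a positive probability density. It favors the fuller half of each interval.

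\paragraph{The Rule.} Book the initial units by splitting them recursively between the two halves as evenly as possible, with a fair coin deciding where an odd unit goes. Then do the following in each period $t$.
\begin{enumerate}
\item Let $X_t=Q^{-1}(D_t)$, with $Q$ computed from the current state. Serve the demand with any unit booked in the cell containing $X_t$.
\item Book the new unit in the cell containing $S_t$.
\item While some internal $I$ has $|z_I|>1$, choose such an $I$ uniformly at random and perform a \emph{transfer at $I$}. That is, find a source cell by descending from the fuller half of $I$, always into the fuller half. Find a destination cell by descending from the emptier half of $I$, always into the emptier half. Break ties by fair coins, and rebook one unit from the source to the destination.
\end{enumerate}

Initially $|\Delta_I|\le1$ and $n_I\ge\lfloor m|I|\rfloor\ge m|I|/2$. Hence $y_I\ge B$ and $|z_I|\le\frac12$, and the initial state is balanced. Lemmas~\ref{lem:stock}, \ref{lem:two} and~\ref{lem:transfer} below show by induction that every step can be carried out and that every period starts in a balanced state.

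\begin{lemma}\label{lem:stock}
In a nearly balanced state, every cell has a booked unit, and every internal $I$ satisfies
\[
|\Delta_I|\le y_I,\qquad y_I\ge\frac B4\Big(\frac32\Big)^{k(I)},\qquad \kappa_I\le\frac{\eta}{480}\Big(\frac23\Big)^{k(I)} .
\]
In a balanced state, moreover, $|\Delta_I|\le\eta y_I$, and $q$ is a probability density with $\frac12\le q\le\frac32$.
\end{lemma}

\begin{proof}
Since $\kappa_I\ge1/(\eta y_I)$, we have $|\Delta_I|\le|z_I|\,\eta y_I$. This gives both bounds on $\Delta_I$. By \eqref{eq:child}, the lower bound on $y_I$ holds for every interval other than $[0,1)$, including the cells. For $[0,1)$ it is immediate from the definition. A cell $I$ has $n_I=y_I+m2^{-J}/2-B\ge y_I>0$.

Write $k=k(I)$. As $m|I|\ge2B\cdot2^k$, we get
\[
\kappa_I\le\frac1\eta\cdot\frac5B\Big(\frac23\Big)^k=\frac{\eta}{480}\Big(\frac23\Big)^k .
\]
In a balanced state, \eqref{eq:g} then yields $|\gamma_I|\le(2/3)^k/480$. Each point lies in one interval of each height, so $|q-1|\le\frac{A}{480}\sum_{k\ge1}(2/3)^k=\frac12$. Finally, every $h_I$ integrates to zero.
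\end{proof}

The next lemma is the first saving of $\sqrt L$. Although each level may be unbalanced by a fraction $\eta$, on average the tolerances are as large as if the stock were spread evenly.

\begin{lemma}\label{lem:cascade}
In a balanced state, $\sum_{I\text{ internal}}|I|^3\kappa_I^2\le440\,L^2/m^2$.
\end{lemma}

\begin{proof}
Let $M_j=\sum_{|I|=2^{-j}}|I|^3/y_I^2$. Fix an internal $I$, and let $\delta=|\Delta_I|/y_I\le\eta$. By \eqref{eq:child}, the two halves of $I$ together contribute at most
\[
\frac{|I|^3}{y_I^2}\cdot\frac12\Big(\frac1{(1+\delta)^2}+\frac1{(1-\delta)^2}\Big)
=\frac{|I|^3}{y_I^2}\cdot\frac{1+\delta^2}{(1-\delta^2)^2}
\le\frac{|I|^3}{y_I^2}\cdot e^{4\eta^2}
\]
to the sum of the next level. Since $M_0\le4/m^2$ and $J\eta^2\le1$, we obtain $M_j\le4e^4/m^2\le219/m^2$ for all $j\le J$. Now
\[
\kappa_I^2\le2L\Big(\frac1{y_I^2}+\frac1{m^2|I|^2}\Big),
\]
so each level contributes at most $2L(M_j+1/m^2)\le440L/m^2$ to the sum in the statement. There are $J\le L$ internal levels.
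\end{proof}

\subsection{Reduction to Two Arrivals}\label{sec:two}

Let $\psi(z)=\int_0^zg$. This function is even, nonnegative, nondecreasing in $|z|$, and zero on $[-\frac12,\frac12]$. Define the \emph{potential} and the \emph{energy} of a state by
\[
\Phi=\sum_{I\text{ internal}}|I|^2\psi(z_I),\qquad
\Gamma=\sum_{I\text{ internal}}|I|^3\gamma_I^2 .
\]
We show that the potential pays both for the energy and for the transfers. For the energy, it suffices to study one demand and one new unit.

\begin{lemma}\label{lem:two}
Suppose that a period starts in a given balanced state with potential $\Phi$ and energy $\Gamma$. Then the state after Steps~1 and~2 is nearly balanced, and its potential $\Phi'$ satisfies
\[
\E(\Phi'-\Phi)\le-10\,\Gamma+C_1\frac{L^2}{m^2},\qquad\text{where } C_1=368\cdot440 .
\]
\end{lemma}

\begin{proof}
Write $X=X_t$ and $S=S_t$. Then $X$ has density $q$ and $S$ is uniform. Fix an internal $I$, and drop the index $I$ from $y,\Delta,\kappa,z,\gamma$. The two steps change $\Delta$ by $a$ and $y$ by $b$, where
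\[
a=h_I(S)-h_I(X),\qquad b=\one_I(S)-\one_I(X).
\]
We have $|a|\le2$ and $|b|\le1$. Both vanish outside the event $\mathcal E=\{S\in I\text{ or }X\in I\}$, which has probability at most $\frac52|I|$. The functions $h_K$ are orthogonal to one another and to the constants, and $h_K$ integrates to zero over $I$ unless $K\supsetneq I$. Therefore
\begin{equation}\label{eq:means}
\E(a)=-A\gamma|I|,\qquad |\E(b)|\le A|I|\sum_{K\supsetneq I}|\gamma_K| .
\end{equation}

The new surplus $y+b$ is positive. The new scaled imbalance is $z'=(\Delta+a)\big(\kappa-\frac{b}{\eta y(y+b)}\big)$, and so
\[
z'-z=\kappa a-\theta b+r,\qquad\text{where}\quad
\theta=\frac{\Delta}{\eta y^2},\quad r=\frac{b(\Delta b-ay)}{\eta y^2(y+b)} .
\]
Using $|\Delta|\le\eta y$, $y\ge4$ and $1/y\le\eta\kappa$, we find
\[
|\theta|\le\eta\kappa,\qquad |r|\le\frac{3}{\eta y^2}\,\one_{\mathcal E}\le3\eta\kappa^2\,\one_{\mathcal E} .
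\]
With Lemma~\ref{lem:stock}, this gives $|z'-z|\le3\kappa\,\one_{\mathcal E}\le\eta/2$. In particular, the new state is nearly balanced.

For $\zeta$ between $z$ and $z'$ we have $1+\eta-|\zeta|\ge\frac12(1+\eta-|z|)$, because $1+\eta-|z|\ge\eta$. By \eqref{eq:g}, the function $g$ is therefore Lipschitz between $z$ and $z'$ with constant $4(|g(z)|+2)^2\le8g(z)^2+32$. Taylor's formula and $|g(z)|\le1/\eta$ give
\begin{align*}
\psi(z')-\psi(z)&\le g(z)(z'-z)+(4g(z)^2+16)(z'-z)^2\\
&\le\gamma a-g(z)\theta b+(36\gamma^2+147\kappa^2)\one_{\mathcal E}.
\end{align*}
Take expectations, and use \eqref{eq:means} and $|g(z)\theta|\le\eta|\gamma|$. We obtain
\begin{equation}\label{eq:drift}
\E\big(\psi(z')-\psi(z)\big)\le|I|\Big(-(A-90)\gamma_I^2+\eta A|\gamma_I|\sum_{K\supsetneq I}|\gamma_K|+368\kappa_I^2\Big).
\end{equation}

We now multiply \eqref{eq:drift} by $|I|^2$ and sum over internal $I$. To bound the middle term, put $\alpha_I=|I||\gamma_I|$, so that $\Gamma=\sum_I|I|\alpha_I^2$. Then
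\[
\sum_{I\subsetneq K}|I|^3|\gamma_I||\gamma_K|
=\sum_{I\subsetneq K}\frac{|I|^2}{|K|}\alpha_I\alpha_K
\le\sum_{I\subsetneq K}\frac{|I|^2}{|K|}\cdot\frac{\alpha_I^2+\alpha_K^2}{2}\le\Gamma .
\]
The last step uses $\sum_{K\supsetneq I}|I|/|K|\le1$ for fixed $I$, and $\sum_{I\subsetneq K}|I|^2\le|K|^2$ for fixed $K$. Since $\eta A\le20$ and $A-90=30$, it follows that
\[
\E(\Phi'-\Phi)\le-10\,\Gamma+368\sum_{I\text{ internal}}|I|^3\kappa_I^2 .
\]
Lemma~\ref{lem:cascade} completes the proof.
\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose that the state is nearly balanced and $|z_I|>1$. Then a transfer at $I$ leads to a nearly balanced state, and it decreases $\Phi$ by at least $\frac23|I|L/m$. In particular, Step~3 terminates in a balanced state.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stock}, the source cell has a booked unit. Every surplus changes by at most one and hence stays positive. The scaled imbalance changes only at $I$ and at the internal intervals on the two descents.

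Let $K$ be an internal interval on one of the descents. If $\Delta_K\ne0$, then $|\Delta_K|$ decreases by one. Since $|\Delta_K|\le y_K$, we have
\[
\frac{|\Delta_K|-1}{y_K\pm1}\le\frac{|\Delta_K|}{y_K},
\]
so $|z_K|$ does not increase. If $\Delta_K=0$, then the new value of $|z_K|$ is at most $2\kappa_K\le\frac12$. In both cases $\psi(z_K)$ does not increase, and $|z_K|\le1+\eta/2$ is preserved.

At $I$ itself, $\kappa_I$ is unchanged and $|\Delta_I|$ decreases by two. So $|z_I|$ decreases by $2\kappa_I\le\eta/2$, and it remains above $1-\eta/2$. In this range $|g|\ge\frac{2}{3\eta}-2\ge\frac1{3\eta}$. Using $\kappa_I\ge1/(\eta m|I|)$, the potential decreases by at least
\[
|I|^2\cdot2\kappa_I\cdot\frac1{3\eta}\ge\frac23\cdot\frac{|I|L}{m}.
\]
As $\Phi\ge0$, only finitely many transfers can occur in a period.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to turn energy into cost. This is the second saving of $\sqrt L$, and it is here that we need every split to be at a median. Let $\Gamma_t$ and $Q_t$ be the values of $\Gamma$ and $Q$ at the start of period $t$. Let $\mathcal T$ be the multiset of intervals at which transfers occur in the first $T$ periods.

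\begin{lemma}\label{lem:sym}
For every $u\in[0,1)$ and every $t$,
\[
\E\big((Q_t(u)-u)^2\big)\le\frac{A^2}{4}\,\E(\Gamma_t),\qquad\text{and}\qquad
\E\Big(\sum_{I\in\mathcal T}\one_{u\in I}\Big)=\E\Big(\sum_{I\in\mathcal T}|I|\Big).
\]
\end{lemma}

\begin{proof}
For an internal $I$, the \emph{swap at $I$} exchanges $I^-$ and $I^+$ by translation and fixes everything else. It permutes the cells, and so it acts on states.

We claim that the joint law of the states and transfers is invariant under every swap. This is clear for the initial state. Given the state, Step~1 selects a cell $R$ with probability
\[
2^{-J}\Big(1+A\sum_{K\supsetneq R}\gamma_Kh_K(R)\Big).
\]
As $g$ is odd, the term $\gamma_Kh_K(R)$ depends only on $|K|$, on the count in the half of $K$ that contains $R$, and on the count in the other half. It does not depend on which half is the left one. Step~2 selects an independent uniformly random cell. Step~3 uses only the counts and symmetric random choices. Thus the transition rule commutes with swaps, which proves the claim.

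We draw two conclusions. First, compositions of swaps act transitively on the intervals of a given length. So $\E(\gamma_I^2)$ at the start of period $t$ depends only on $|I|$, and the same is true of the expected number of transfers at $I$. The latter fact gives the second assertion, because $u$ lies in exactly one of the $1/|I|$ intervals of each length. Second, if $I\subsetneq K$, then the swap at $I$ negates $\gamma_I$ and preserves $\gamma_K$. Hence $\E(\gamma_I\gamma_K)=0$.

Now $Q_t(u)-u=A\sum_{I\ni u}\gamma_I\int_0^uh_I$, where the sum is over internal intervals. These intervals are nested, and $0\le\int_0^uh_I\le|I|/2$. Therefore
\[
\E\big((Q_t(u)-u)^2\big)\le\frac{A^2}{4}\sum_{I\ni u}|I|^2\,\E(\gamma_I^2)
=\frac{A^2}{4}\sum_{I\text{ internal}}|I|^3\,\E(\gamma_I^2)=\frac{A^2}{4}\,\E(\Gamma_t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The potential starts at zero and is never negative. Summing Lemmas~\ref{lem:two} and~\ref{lem:transfer} over $T$ periods gives
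\begin{equation}\label{eq:budget}
10\sum_{t=1}^T\E(\Gamma_t)+\frac{2L}{3m}\,\E\Big(\sum_{I\in\mathcal T}|I|\Big)\le C_1T\frac{L^2}{m^2}.
\end{equation}

No match straddles $u=1$, so fix $u\in[0,1)$. Consider a regular match between the unit that arrived at $S_s$ and the demand $D_t$. We connect the two by a chain of points. It starts at $S_s$, visits the midpoints of the cells in which the unit is successively booked, continues to $X_t$, and ends at $D_t$. If the match straddles $u$, then by Observation~\ref{obs:chi} so does some link of the chain. Every arriving unit, every transfer and every demand belongs to at most one chain. We bound the four kinds of links.
\begin{itemize}
\item The link leaving $S_s$ can straddle $u$ only if $S_s$ is in the cell of $u$. This has probability $2^{-J}$.
\item A link created by a transfer at $I$ can straddle $u$ only if $u\in I$.
\item The link entering $X_t$ can straddle $u$ only if $X_t$ is in the cell of $u$. This has probability at most $\frac32\cdot2^{-J}$.
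\item We have $X_t\le u$ if and only if $D_t\le Q_t(u)$. Given the state, the last link therefore straddles $u$ with probability $|Q_t(u)-u|$.
\end{itemize}
By Lemma~\ref{lem:sym} and the Cauchy--Schwarz inequality, the expected number of regular matches that straddle $u$ is at most
\[
\frac52\,T\,2^{-J}+\E\Big(\sum_{I\in\mathcal T}|I|\Big)+\frac A2\Big(T\sum_{t=1}^T\E(\Gamma_t)\Big)^{1/2}.
\]
Using $2^{-J}<4B/m$ and \eqref{eq:budget}, this is at most
\[
\Big(24000+\frac32C_1+60\sqrt{C_1/10}\Big)\cdot\frac{TL}{m}.
\]
Since $L\le36\log m$, the first claim follows. For the second claim, integrate over $u$ and add at most $1$ for each match that uses an initial unit.
\end{proof}

\section{Generalizations}\label{sec:general}

We now drop, in turn, the assumptions that the distributions are uniform, that they are known, and that demand and supply are independent. We then let the dispatcher choose $m$. Throughout, $C$ and $c$ are the constants of Theorem~\ref{thm:main} and Proposition~\ref{prop:lb}.

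\subsection{Arbitrary Distributions}

Let the $S_t$ have distribution function $F$ and the $D_t$ distribution function $G$, both on $[0,1]$, with all locations independent. Let $F^{-1}(p)=\inf\{x:F(x)\ge p\}$, and let
\[
W=\int_0^1|F(x)-G(x)|\,dx=\int_0^1|F^{-1}(p)-G^{-1}(p)|\,dp
\]
be the Wasserstein distance between the two distributions.

\begin{theorem}\label{thm:general}
If $F$ and $G$ are known, there is an online policy with
\[
\E(\ALG_T)\le m+T\Big(W+C\,\frac{\log m}{m}\Big).
\]
Moreover, $\E(\OPT_T)\ge TW-m$.
\end{theorem}

\begin{proof}
On seeing $S_t$, draw $\sigma_t$ uniformly between $F(S_t-)$ and $F(S_t)$. Then $\sigma_t$ is uniform on $[0,1]$, and $S_t=F^{-1}(\sigma_t)$ almost surely. Define $U_t$ from $D_t$ and $G$ in the same way. Run the policy of Theorem~\ref{thm:main} on the locations $\sigma_t$ and $U_t$. If the unit from period $s$ serves demand $t$, then
\[
|S_s-D_t|\le\int_0^1\chi_{F(x)}(\sigma_s,U_t)\,dx+|F^{-1}(U_t)-G^{-1}(U_t)| .
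\]
Sum over the regular matches and take expectations. By Theorem~\ref{thm:main} with $u=F(x)$, the first terms contribute at most $CT(\log m)/m$. The second terms contribute at most $TW$. The other matches cost at most $m$ in total.

For the lower bound, fix $x$. The number of idle units in $[0,x]$ always lies between $0$ and $m$. So in any feasible assignment, at least
\[
\big|\#\{t:S_t\le x\}-\#\{t:D_t\le x\}\big|-m
\]
matches straddle $x$. The expectation of this quantity is at least $T|F(x)-G(x)|-m$. Integrating over $x$ gives the claim.
\end{proof}

\begin{corollary}
If $F$ has a density bounded by $\Lambda$, then for every $G$ this policy satisfies
\[
\limsup_{T\to\infty}\frac{\E(\ALG_T)}{T}\le\Big(1+\frac{2C\Lambda}{c}\Big)\liminf_{T\to\infty}\frac{\E(\OPT_T)}{T}.
\]
\end{corollary}

\begin{proof}
Let $V$ be the limit inferior on the right. By Theorem~\ref{thm:general}, $W\le V$. Apply the prophet's assignment to the uniform instance with units at $\sigma_s$, demands at $U_t$, and the initial units mapped by $F$. Since $F$ is $\Lambda$-Lipschitz, a match of demand $t$ that had cost $\ell$ now costs at most $\Lambda(\ell+|F^{-1}(U_t)-G^{-1}(U_t)|)$. Proposition~\ref{prop:lb} gives $c(\log m)/m\le\Lambda(V+W)\le2\Lambda V$. Substitute both bounds into Theorem~\ref{thm:general}.
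\end{proof}

\subsection{Unknown Distributions}

The policy needs the distributions only to compute quantiles. Ranks among earlier observations can play the same role.

\begin{theorem}\label{thm:unknown}
There is an online policy that does not know $F$ or $G$ and satisfies
\[
\E(\ALG_T)\le m+T\Big(W+C\,\frac{\log m}{m}\Big)+16\sqrt T .
\]
\end{theorem}

\begin{proof}
Let $R_t$ be the rank of $D_t$ among $D_1,\dots,D_t$, with ties broken by independent uniform tags attached to the demands. For the analysis, we may write $D_t=G^{-1}(U_t)$ with i.i.d.\ uniform $U_t$, in such a way that $R_t$ is the rank of $U_t$ among $U_1,\dots,U_t$. It is classical that the $R_t$ are independent and that $R_t$ is uniform on $\{1,\dots,t\}$. Hence, with fresh uniform variables $V_t$, the numbers $\hat U_t=(R_t-V_t)/t$ are i.i.d.\ uniform. Define $\sigma_t$ and $\hat\sigma_t$ from the supply sequence in the same way. Run the policy of Theorem~\ref{thm:main} on $\hat\sigma_t$ and $\hat U_t$.

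By the proof of Theorem~\ref{thm:general}, the expected cost would be at most $m+T(W+C(\log m)/m)$ if the true locations were $F^{-1}(\hat\sigma_t)$ and $G^{-1}(\hat U_t)$. We bound the error caused by this replacement. Given $U_t$, the variable $R_t-1$ is binomial with parameters $t-1$ and $U_t$. Therefore
\[
\E\big((\hat U_t-U_t)^2\mid U_t\big)\le\frac{(t-1)/4+1}{t^2}\le\frac1t .
\]
By Chebyshev's inequality, for every $u$,
\[
\PP\big(\chi_u(U_t,\hat U_t)=1\big)\le\int_0^1\min\Big\{1,\frac1{t(u-p)^2}\Big\}\,dp\le\frac4{\sqrt t}.
\]
Taking $u=G(x)$ and integrating over $x$ yields $\E|D_t-G^{-1}(\hat U_t)|\le4/\sqrt t$. The same bound holds for the supply. Each location is used in at most one match, so the total error is at most $2\sum_{t\le T}4/\sqrt t\le16\sqrt T$.
\end{proof}

\subsection{Correlated Pick-ups and Drop-offs}

Suppose now that the pairs $(D_t,S_t)$ are i.i.d., with marginals $G$ and $F$ but an arbitrary joint law. We may think of $D_t$ and $S_t$ as the two ends of a taxi ride, with only empty travel being charged. The symmetry used in Lemma~\ref{lem:sym} can fail here, but it is easy to restore.

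\begin{theorem}\label{thm:taxi}
If $m\ge4$ and the marginals are known, there is an online policy with
\[
\E(\ALG_T)\le m+1+T\Big(W+3C\,\frac{\log m}{m}\Big).
\]
If they are unknown, the same bound holds with an additional term $32\sqrt T$.
\end{theorem}

\begin{proof}
Split the initial units into a first fleet of size $\lfloor m/2\rfloor$ and a second fleet of size $\lceil m/2\rceil$. The first fleet serves the demands of odd periods and receives the units of even periods. The second fleet serves the demands of even periods and receives the units of odd periods, where $S_1$ counts as one of its initial units.

Neither fleet sees both ends of any ride. So each fleet faces alternating demands and units at independent locations. Each starts with between $\max\{2,m/3\}$ and $m$ units, the two have $m+1$ initial units in total, and their horizons add up to $T$. Apply Theorem~\ref{thm:general} or Theorem~\ref{thm:unknown} to each fleet and add the bounds.
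\end{proof}

The proof that $\E(\OPT_T)\ge TW-m$ uses only the marginals, so it applies here too. By Proposition~\ref{prop:lb}, the term $(\log m)/m$ has the best possible order over all ride distributions.

\subsection{Choosing the Fleet Size}

Finally, we return to the basic model. Suppose that each idle unit costs $\rho\in(0,\frac14]$ per period, and that $m\ge2$ is chosen at the start.

\begin{corollary}
The least long-run sum of holding and matching costs per period is $\Theta(\sqrt{\rho\log(1/\rho)})$, both for online policies and for the prophet.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:lb}, both quantities are within constant factors of the minimum over $m\ge2$ of $\rho m+(\log m)/m$. The choice $m=\lceil\sqrt{\log(1/\rho)/\rho}\,\rceil$ gives the upper bound. If $m\ge\rho^{-1/4}$, the expression is at least $2\sqrt{\rho\log m}\ge\sqrt{\rho\log(1/\rho)}$. Otherwise it is at least $1/m\ge\rho^{1/4}$, which is also $\Omega(\sqrt{\rho\log(1/\rho)})$.
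\end{proof}

\appendix

\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:lb}}\label{app:lb}

We use the following theorem of \citet{AKT}. There is a constant $c_0>0$ such that, for every $n\ge2$ and two independent samples of $n$ i.i.d.\ uniform points in $[0,1]^2$, the expected minimum total Euclidean length of a perfect matching between the samples is at least $c_0\sqrt{n\log n}$.

\begin{proof}
Consider a block of $n$ consecutive periods, renumbered $1,\dots,n$. Let $Z$ be the cost that the prophet pays for the demands of this block. Represent demand $t$ by the point $(D_t,t/n)$, and the unit arriving in period $s$ by the point $(S_s,s/n)$.

At most $m$ demands of the block are served by units that arrived before it. Every other demand $t$ is served by a unit from a period $s<t$ of the block, and this unit is idle at the start of periods $s+1,\dots,t$. Exactly $m$ units are idle at the start of each period, so the sum of $t-s$ over these matches is at most $mn$. The total length of these matches in the square is thus at most $Z+m$. Pairing the remaining points arbitrarily gives a perfect matching of length at most $Z+3m$.

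Now replace the second coordinates $t/n$ of the demands by the order statistics $\zeta_{(1)}<\dots<\zeta_{(n)}$ of $n$ fresh uniform variables. Do the same, independently, for the units. The two point sets are then distributed as independent samples of $n$ uniform points in the square. Since $\zeta_{(t)}$ has mean $t/(n+1)$ and variance at most $1/(4n)$, we have $\E|\zeta_{(t)}-t/n|\le2/\sqrt n$. So the replacement increases the expected length of the matching by at most $4\sqrt n$, and we conclude that
\begin{equation}\label{eq:block}
\E(Z)\ge c_0\sqrt{n\log n}-3m-4\sqrt n .
\end{equation}

Let $n(m)=\lceil25m^2/(c_0^2\log m)\rceil$. There is an absolute constant $m_0$ such that $n(m)\ge m$ and $4\sqrt{n(m)}\le m$ for all $m\ge m_0$. For such $m$, inequality \eqref{eq:block} with $n=n(m)$ gives $\E(Z)\ge5m-3m-m=m$. Cutting the horizon into blocks, we obtain
\[
\liminf_{T\to\infty}\frac{\E(\OPT_T)}{T}\ge\frac{m}{n(m)}=\Omega\Big(\frac{\log m}{m}\Big).
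\]
For $2\le m<m_0$, inequality \eqref{eq:block} with $n=n(m_0)$ gives $\E(Z)\ge m_0$. The cost per period is then at least the positive constant $m_0/n(m_0)$. Decreasing $c$ if necessary completes the proof.
\end{proof}

\end{document}
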